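\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hy}{\mathbb H}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\title{Conformally invariant fully nonlinear elliptic equations and the dimension of singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Isolated singularities of conformally invariant second order elliptic equations have been studied in detail, see \cite{CGS}, \cite{Li} and \cite{HLT}. Far less is known about larger singular sets. In connection with the comparison principle, Li \cite{Li} asked which capacity and which critical dimension govern them. In this paper we study singular sets of complete metrics. We classify them up to homeomorphism, and we find the optimal bound for their Hausdorff dimension in the case of the $\sigma_k$-Yamabe equation.

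Schoen and Yau \cite{SY} proved that if $\Sn\setminus\Lambda$ carries a complete conformal metric of nonnegative scalar curvature, then $\Lambda$ has Hausdorff dimension at most $\frac{n-2}2$. Every round sphere of dimension at most $\frac{n-2}2$ is such a set. Thus a single threshold governs the scalar curvature. We will see that the fully nonlinear equations have two.

For a metric $g$ in dimension $n\ge3$, let
$$
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big)
$$
be the Schouten tensor, and let $\lambda(A_g)$ be its eigenvalues with respect to $g$. Let $\Gamma_k$ be the component of $\{\sigma_k>0\}\subset\R^n$ containing the positive cone $\Gamma_n$. Throughout the paper $\Gamma$ is an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. As in \cite{LN}, define $\mu$ by $(-\mu,1,\dots,1)\in\partial\Gamma$. We assume
\begin{equation}\label{mu}
1<\mu<n-1 .
\end{equation}
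The second inequality only says that $\Gamma\ne\Gamma_1$. For $\Gamma_k$ we have $\mu=\frac{n-k}k$, so (\ref{mu}) means $2\le k<\frac n2$. The associated equation is
\begin{equation}\label{eq}
f(\lambda(A_g))=1,\qquad \lambda(A_g)\in\Gamma .
\end{equation}
Here $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, $f=0$ on $\partial\Gamma$, and $\nabla f\in\Gamma_n$ in $\Gamma$. The main example is $(\sigma_k^{1/k},\Gamma_k)$.

Let
$$
E_q=(\underbrace{-1,\dots,-1}_{q},1,\dots,1),\qquad
P=P(\Gamma)=\max\{p\ge0\ |\ E_{p+1}\in\overline\Gamma\}.
$$
Then $E_1\in\Gamma$ and $0\le P\le\frac n2-1$. The domain $\Sn\setminus\mathbb S^p$ is conformal to $\Hy^{p+1}\times\mathbb S^{n-p-1}$, whose Schouten tensor has eigenvalues $\frac12E_{p+1}$. So $P$ is the largest dimension allowed by these models. For instance $P(\Gamma_2)$ is the integer part of $\frac{n-\sqrt n}2-1$.

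The following was known for $\Gamma_k$. Gonz\'alez \cite{G} proved that if $\Sn\setminus\Lambda$ carries a complete conformal metric with $\lambda(A_g)\in\overline\Gamma_k$ and $\inf R_g>0$, then
\begin{equation}\label{gon}
\dim_H\Lambda\le\frac{n-2k}2 ,
\end{equation}
where $\dim_H$ is the Hausdorff dimension. See also Chang, Hang and Yang \cite{CHY} and Guan, Lin and Wang \cite{GLW}. The right side of (\ref{gon}) can exceed $P(\Gamma_k)$ by an amount of order $\sqrt n$. Recently Li, Liu and Ma \cite{LLM} obtained a bound by the model threshold for solutions of the $\sigma_k$-Yamabe equation on the sphere whose singular set is smooth.

We show that both numbers are optimal, for different notions of dimension. We write $\dim$ for the topological (covering) dimension. The first theorem needs no regularity of the singular set, no curvature bound and no conformal flatness.

\begin{thm}\label{t1}
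Let $(M^n,g_0)$ be a closed connected smooth Riemannian manifold, let $\Omega\subset M$ be a domain, and let $\Lambda=M\setminus\Omega$. Assume that $\Omega$ carries a complete $C^2$ metric $g$, conformal to $g_0$, with $\lambda(A_g)\in\overline\Gamma$. Then
$$\dim\Lambda\le P(\Gamma).$$
\end{thm}

There is no other topological restriction.

\begin{thm}\label{t2}
Let $(M^n,g_0)$ be a closed connected smooth Riemannian manifold with $\lambda(A_{g_0})\in\Gamma$, and let $X$ be a compact metric space with $\dim X\le P(\Gamma)$. Then there is a set $\Lambda\subset M$, homeomorphic to $X$, such that $M\setminus\Lambda$ carries a complete smooth metric $g$, conformal to $g_0$, with $\lambda(A_g)\in\Gamma$.

Such a metric also exists whenever $\Lambda$ is a compact subset of a finite union of closed smooth submanifolds of dimension at most $P(\Gamma)$.
\end{thm}

Thus a compact metric space is homeomorphic to the singular set of a complete conformal metric on $\Sn$ with $\lambda(A_g)\in\Gamma$ if and only if its dimension is at most $P(\Gamma)$.

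\begin{rem}
Theorem \ref{t2} does not assert that $g$ solves (\ref{eq}). If $E_{P+1}\in\Gamma$, the product metric on $\Sn\setminus\mathbb S^P$ solves (\ref{eq}) after scaling, so Theorem \ref{t1} is then sharp among solutions as well.
\end{rem}

\begin{cor}\label{c1}
Let $(M^n,g)$ be a complete connected locally conformally flat manifold with $\lambda(A_g)\in\overline\Gamma$. Then $\pi_i(M)=0$ for $2\le i\le n-P-2$.
\end{cor}

The range is sharp, as $\Hy^{P+1}\times\mathbb S^{n-P-1}$ shows. For closed manifolds we obtain much more.

\begin{thm}\label{t3}
Let $(M^n,g)$ be a closed connected smooth locally conformally flat manifold with $\lambda(A_g)\in\Gamma$. Assume that $E_q\notin\Gamma$ for some $2\le q\le n$. Then a finite cover of $M$ is the boundary of a compact aspherical manifold built from handles of index at most $q-1$. In particular $\pi_i(M)=0$ for $2\le i\le n-q$, and $\pi_1(M)$ has virtual cohomological dimension at most $q-1$.
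\end{thm}

\begin{cor}\label{c2}
Let $k\ge2$ and $\frac{n-\sqrt n}2\le k<\frac n2$. Every closed connected locally conformally flat manifold with $\lambda(A_g)\in\Gamma_k$ has a finite cover diffeomorphic to $\Sn$ or to a connected sum of copies of $\mathbb S^1\times\mathbb S^{n-1}$.
\end{cor}

\begin{rem}
Guan, Lin and Wang \cite{GLW} proved the vanishing of real Betti numbers in such ranges by the Bochner technique. For example, $b_2=\dots=b_{n-2}=0$ under the hypotheses of Corollary \ref{c2}. Izeki \cite{I} obtained the conclusion of Corollary \ref{c2} when the limit set of the holonomy group has Hausdorff dimension less than one. That route is not available here, because of the next theorem.
\end{rem}

\begin{thm}\label{t4}
For every $d<\frac{n(\mu-1)}{2(\mu+1)}$ there is a Cantor set $\Lambda\subset\Sn$ with $\dim_H\Lambda>d$ such that $\Sn\setminus\Lambda$ carries a complete conformal metric solving (\ref{eq}). The set $\Lambda$ is the limit set of a Schottky group, and the metric descends to the closed quotient.
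\end{thm}

For $\Gamma_k$ the number in Theorem \ref{t4} equals $\frac{n-2k}2$. Together with (\ref{gon}) this gives

\begin{cor}\label{c3}
Let $2\le k<\frac n2$. The supremum of $\dim_H\Lambda$, over all complete conformal metrics on domains $\Sn\setminus\Lambda$ with $\sigma_k(\lambda(A_g))=1$ and $\lambda(A_g)\in\Gamma_k$, is exactly $\frac{n-2k}2$.
\end{cor}

\begin{rem}
Suppose $P(\Gamma_k)+1<\frac{n-2k}2$, which holds for instance if $2k<\sqrt n$. Then a smooth closed disc of dimension $P+1$ is not a singular set, while some Cantor sets of larger Hausdorff dimension are. Consequently no Hausdorff measure and no Bessel capacity can characterize the singular sets of the $\sigma_k$-Yamabe equation.
\end{rem}

We do not know the analogue of Corollary \ref{c3} for other cones.

\begin{question}
For a general cone $\Gamma$, what is the supremum of $\dim_H\Lambda$? By Theorems \ref{t2} and \ref{t4} it is at least the larger of $P(\Gamma)$ and $\frac{n(\mu-1)}{2(\mu+1)}$.
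\end{question}

The proofs of Theorems \ref{t1} and \ref{t3} rest on one lemma. Identify hyperbolic space $\Hy=\Hy^{n+1}$ with the set of metrics $g_b$ of curvature one in the standard conformal class of $\Sn=\R^n\cup\{\infty\}$. In the upper half space model,
$$
b=(\xi,y),\qquad g_b=V_b^{-2}|dx|^2,\qquad V_b(x)=\frac{y^2+|x-\xi|^2}{2y}.
$$
For a conformal metric $g$ on an open set $O\subset\Sn$, let
\begin{equation}\label{Phi}
\Phi(b)=\sup_O\,(g_b/g)^{1/2},\qquad b\in\Hy .
\end{equation}
If $g=v^{-2}|dx|^2$, then $\Phi(b)=\sup v/V_b$. When it is finite, $\log\Phi$ is $1$-Lipschitz. For a symmetric bilinear form $Q$, let $\tau_q(Q)$ be the sum of its $q$ smallest eigenvalues and $\tau^q(Q)$ the sum of its $q$ largest. The function $\tau_q$ is superadditive and $\tau^q$ is subadditive.

\begin{lem}\label{key}
Let $g$ be of class $C^2$, and assume that the supremum defining $\Phi(b)$ is attained at $x\in O$. Let $s=2\Phi(b)^{-2}\lambda(A_g)(x)$. Then $s_i\le1$ for all $i$, and there is a $C^2$ function $\varphi\le\Phi$ near $b$, with $\varphi(b)=\Phi(b)$, such that for $1\le q\le n$:

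(i) if $s\in\Gamma$ and $E_q\notin\Gamma$, then $\tau_q(\nabla^2\varphi(b))>0$;

(ii) if $s\in\overline\Gamma$ and $E_q\notin\overline\Gamma$, then $\tau_q(\nabla^2\varphi(b))\ge qc\,\Phi(b)$, where $c\in(0,1)$ depends only on $\Gamma$ and $q$.
\end{lem}

\pf{Proof}
M\"obius transformations act on $\Hy$ by isometries. So we may assume that $g_b$ is the standard metric of the unit sphere in $\R^{n+1}$. Write $g=w^{-2}g_b$. Then $w$ has its maximum $\Phi(b)$ at $x$, and at this point the Schouten endomorphism of $g$ is $w\nabla^2w+\frac12w^2I$. Hence $\nabla^2\log w(x)$ has eigenvalues $\frac12(s_i-1)$, and $s_i\le1$.

Use normal coordinates $b'=tx+\zeta$ at $b$, where $t\in\R$ and $\zeta\perp x$. Then $g_{b'}=W_{b'}^{-2}g_b$ with
$$
W_{b'}(x')=\cosh|b'|-\frac{\sinh|b'|}{|b'|}\,b'\cdot x' .
$$
Define $\varphi(b')=w(x')/W_{b'}(x')$ with $x'=\exp_x\zeta$. Clearly $\varphi\le\Phi$, with equality at $b$. We have $W_{b'}(x')=1-t+\frac12t^2-\frac12|\zeta|^2+O(|b'|^3)$. In a basis diagonalizing $A_g(x)$ this gives
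$$
\log\varphi(b')=\log\Phi(b)+t+\frac14\sum_i(1+s_i)\zeta_i^2+o(|b'|^2).
$$
So $\nabla^2\varphi(b)/\Phi(b)$ has the eigenvalues $1$ and $\frac12(1+s_i)\le1$, $1\le i\le n$.

Let $\bar s$ be the mean of the $q$ smallest $s_i$. Then $\tau_q(\nabla^2\varphi(b))=\frac q2(1+\bar s)\Phi(b)$. By convexity, symmetry and $s_i\le1$, the vector with $q$ entries $\bar s$ and $n-q$ entries $1$ lies in $\Gamma$ in case (i), and in $\overline\Gamma$ in case (ii). Hence $\bar s>-1$ in case (i), and $\bar s\ge-1+2c$ in case (ii).
\eop

The level sets of $\Phi$ are envelopes of horospheres. The relation between their curvature and the Schouten tensor goes back to Epstein \cite{E} and to Espinar, G\'alvez and Mira \cite{EGM}. The topology and the hulls associated with the condition $\tau_q(\nabla^2\psi)>0$ were studied by Sha \cite{S}, Wu \cite{W}, and Harvey and Lawson \cite{HL}. We prove the facts of this kind that we need. The proof of Theorem \ref{t2} uses a conformal version of the necks of Gromov and Lawson \cite{GL}. The construction for Theorem \ref{t4} is modeled on the ``Swiss cheese'' of Einstein and Straus \cite{ES}.

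We use the following known results.

\begin{itemize}
\item[(A)] (\cite[Proposition 8.1]{CHY}, \cite{MQ}) If $g=v^{-2}g_0$ is complete on a domain $\Omega$ of a closed manifold and $R_g\ge0$, then $v(x)\to0$ as $x\to\partial\Omega$.
\item[(B)] (\cite{SY}, completed in \cite{LUY} and \cite{CL}) The developing map of a complete simply connected locally conformally flat manifold with $R_g\ge0$ is injective.
\item[(C)] (\cite{LL}; \cite{GW} for $\sigma_k$) A closed locally conformally flat manifold with $\lambda(A_g)\in\Gamma$ carries a conformal metric solving (\ref{eq}).
\end{itemize}

Theorem \ref{t1} and Corollary \ref{c1} are proved in Section 2, Theorem \ref{t2} in Section 3, Theorem \ref{t3} and Corollary \ref{c2} in Section 4, and Theorem \ref{t4} in Section 5.

\section{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

Let $q=P+2$. Then $2\le q\le n$ and $E_q\notin\overline\Gamma$. We begin with two lemmas which involve no metric. All cycles have integer coefficients, and homology is reduced.

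Let $\mathcal P$ be the set of smooth functions $\psi$ on $\Hy$ with $\tau_q(\nabla^2\psi)>0$ everywhere. It is a convex cone, it is closed under regularized maxima, and it contains $\cosh d(\cdot,b)$ for every $b$. For a compact set $K\subset\Hy$ let
$$
\widehat K=\{b\in\Hy\ |\ \psi(b)\le\max_K\psi\ \mbox{ for all }\psi\in\mathcal P\}.
$$
We say that a closed set $N\subset\Hy$ satisfies the \emph{maximum principle} at $b\in N$ if the following holds: whenever $\psi$ is $C^2$ near $b$ and $\tau_q(\nabla^2\psi(b))>0$, the restriction $\psi|_N$ does not have a local maximum at $b$.

\begin{lem}\label{hull}
(a) $\widehat K$ is compact. It lies in every closed hyperbolic half space and every closed horoball containing $K$.

(b) Every cycle of dimension at most $n-q+1$ in $\Hy\setminus\widehat K$ bounds in $\Hy\setminus\widehat K$.

(c) $\widehat K$ satisfies the maximum principle at every point of $\widehat K\setminus K$.
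\end{lem}

\pf{Proof}
(a) Compactness follows by taking $\psi=\cosh d(\cdot,b)$. A half space or a horoball is the zero set of a smooth nonnegative convex function. Adding a small multiple of $\cosh d(\cdot,b)$ to this function gives an element of $\mathcal P$, and the claim follows.

(b) Let $L$ be a compact set disjoint from $\widehat K$. Each point of $L$ admits a function in $\mathcal P$ which is positive there and negative on $K$. Take a regularized maximum of finitely many of these and of $\cosh d(\cdot,b)-C$, with $C$ large, and perturb it slightly. We obtain a Morse exhaustion function $\psi\in\mathcal P$, with regular value $0$, such that
\begin{equation}\label{sep}
\psi<0\ \mbox{ on }\widehat K,\qquad \psi>0\ \mbox{ on }L .
\end{equation}
All critical points of $\psi$ have index at most $q-1$. With $D=\{\psi\le0\}$ it follows that $H^j(\Hy,D)=0$ for $j\ge q$. Hence $H^j(D)=0$ for $j\ge q-1$. By Alexander duality in $\Hy\cong\R^{n+1}$, we have $H_i(\Hy\setminus D)=0$ for $i\le n-q+1$. Now take for $L$ the support of the given cycle.

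(c) Suppose that the maximum principle fails at $b\in\widehat K\setminus K$. Subtract $d(\cdot,b)^4$ from the offending function, smooth it, and add a constant. We obtain a small closed ball $B$ about $b$, disjoint from $K$, a number $\delta>0$, and a smooth function $\psi$ such that
$$
\tau_q(\nabla^2\psi)>0\ \mbox{ on }B,\qquad \psi(b)>0,\qquad \psi<-2\delta\ \mbox{ on }\widehat K\cap\partial B .
$$
The set $L=\partial B\cap\{\psi\ge-2\delta\}$ is disjoint from $\widehat K$. By (\ref{sep}) there is $\chi_1\in\mathcal P$ which is negative on $K$ and exceeds $\psi$ on $L$. Choose $\chi_0\in\mathcal P$ with $-\delta<\chi_0<0$ on $K\cup B$. A suitable regularized maximum $\chi$ of $\chi_0$ and $\chi_1$ is negative on $K$ and exceeds $\psi$ on $\partial B$. Inside $B$, replace $\chi$ by a regularized maximum of $\chi$ and $\psi$. The result belongs to $\mathcal P$, is negative on $K$, and is positive at $b$. This contradicts $b\in\widehat K$.
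\eop

In the upper half space model, a point $\xi\in\R^n$ is an \emph{ideal point} of $N$ if $(\xi,0)$ is in the Euclidean closure of $N$.

\begin{lem}\label{N}
Let $\Lambda$ be a closed subset of a ball $B\subset\R^n$, with empty interior and $\dim\Lambda\ge q-1$. Then there are an open ball $U$ with $\overline U\subset B$ and a closed set $N\subset\Hy$ such that:

(a) $N$ lies in the closed Euclidean half ball over $\overline U$;

(b) $N$ satisfies the maximum principle at all of its points;

(c) $N$ has an ideal point in $U$, and all its ideal points in $U$ belong to $\Lambda$.
\end{lem}

\pf{Proof}
Let $j=\dim\Lambda$. By the cohomological characterization of dimension \cite{HW}, $H^j_c(\Lambda\cap O)\ne0$ for some open set $O\subset B$, while $H^{j+1}_c$ vanishes for all open subsets of $\Lambda$. Cover $O$ by balls with closures in $B$. By the Mayer--Vietoris sequence, the groups $H^j_c$ of the pieces generate $H_c^j(\Lambda\cap O)$. So $H^j_c(\Lambda\cap U)\ne0$ for one of these balls $U$. By Alexander duality there is a cycle $z$ in $U\setminus\Lambda$, of dimension $n-j-1\le n-q$, which does not bound in $U\setminus\Lambda$. Write $z=\partial\gamma$ for a chain $\gamma$ in $U$.

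Let $K=(\Lambda\cap U)\cup\partial U$. Then $z$ does not bound in $\R^n\setminus K$. Let $K_\epsilon=K\times\{\epsilon\}\subset\Hy$. Along a sequence $\epsilon\to0$, the sets $\widehat{K_\epsilon}$ converge locally in the Hausdorff sense to a closed set $N$, possibly empty. Lemma \ref{hull}(a) gives property (a). It also gives
\begin{equation}\label{miss}
\widehat{K_\epsilon}\subset\{y\ge\epsilon\},\qquad
\widehat{K_\epsilon}\cap\{b:\ |b-(\xi,0)|<{\rm dist}(\xi,K)\}=\emptyset\quad\forall\,\xi\in\R^n .
\end{equation}
Hence all ideal points of $N$ lie in $K$.

A local maximum on $N$ can be made strict by subtracting $d(\cdot,b)^4$. It then produces nearby local maxima on $\widehat{K_\epsilon}$, away from $K_\epsilon$. So (b) follows from Lemma \ref{hull}(c).

Suppose that $N$ has no ideal point in $U$. Then $N$ misses $|\gamma|\times\{\delta\}$ for some $0<\delta<{\rm dist}(|z|,K)$, where $|\cdot|$ denotes the support. The same holds for $\widehat{K_\epsilon}$ when $\epsilon$ is small. By (\ref{miss}), the cycle
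$$
\Sigma=\partial\big(\gamma\times[\epsilon/2,\delta]\big)
$$
avoids $\widehat{K_\epsilon}$. It has dimension at most $n-q+1$, so it bounds in $\Hy\setminus K_\epsilon$ by Lemma \ref{hull}(b). Now cut $\Hy\setminus K_\epsilon$ along $\{y=\epsilon\}$. The Mayer--Vietoris homomorphism sends the class of $\Sigma$ to the class of $\pm z$ in the homology of $\R^n\setminus K$. This class is not zero, a contradiction.
\eop

\pf{Proof of Theorem \ref{t1}}
Suppose that $\dim\Lambda\ge q-1$. Write $g=v^{-2}g_0$. By (A), $v$ extends continuously to $M$, with $v=0$ on $\Lambda$. The function $u=v^{-\frac{n-2}2}$ is a supersolution of the conformal Laplacian of $g_0$ in $\Omega$, and it tends to $+\infty$ at $\Lambda$. So it is a supersolution, with values in $(0,\infty]$, on all of $M$. In particular it is locally integrable, and $\Lambda$ has measure zero.

\medskip\noindent\emph{Step 1. Reduction to a flat background.}
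Since $\Gamma\ne\Gamma_1$, we have $\sum\lambda_i>0$ on $\overline\Gamma\setminus\{0\}$. Indeed, the permutations of a nonzero vector with zero sum generate the whole hyperplane $\{\sum\lambda_i=0\}$ as a convex cone. Hence, for small $\kappa>0$, the cone
$$
\Gamma'=\{\lambda\ |\ \lambda+\kappa(\textstyle\sum\lambda_i)(1,\dots,1)\in\Gamma\}\subset\Gamma_1
$$
contains $\overline\Gamma\setminus\{0\}$, and still $E_q\notin\overline{\Gamma'}$. Let $c$ be the constant of Lemma \ref{key}(ii) for $\Gamma'$. Define $T>0$ by $(\cosh T)^{c/2}=2$, and fix a small $\eta\in(0,\frac14)$ with
\begin{equation}\label{eta}
2\eta T<\log2 .
\end{equation}

By the sum theorem for dimension, there is a point of $\Lambda$ all of whose neighborhoods meet $\Lambda$ in a set of dimension at least $q-1$. Take normal coordinates at this point and rescale $g_0$, so that $g_0$ is $\epsilon$-close to $|dx|^2$ in $C^2(B_4)$. Let
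$$
S[\psi]=\nabla^2\psi+d\psi\otimes d\psi-\tfrac12|d\psi|^2I
$$
be the Schouten tensor of $e^{-2\psi}|dx|^2$. For $\psi=\log v$ we have $S[\psi]=A_g+O(\epsilon)(1+|d\psi|^2)$. If $\epsilon$ is small, the Euclidean eigenvalues of $A_g$ lie in $\overline{\Gamma'}$. Put
$$
\tilde v=v^{1-\eta}e^{\eta^2|x|^2}.
$$
Then
\begin{align*}
S[\log\tilde v]={}&(1-\eta)A_g+\eta(1-\eta)\big(\tfrac12|d\psi|^2I-d\psi\otimes d\psi\big)+2\eta^2I\\
&+O(\eta^2|d\psi|+\eta^4)+O(\epsilon)(1+|d\psi|^2).
\end{align*}
The second term has eigenvalues $\frac12\eta(1-\eta)|d\psi|^2E_1$, and $E_1$ lies in the open cone $\Gamma$. So the second and third terms absorb the errors, if first $\eta$ and then $\epsilon$ is small enough. We conclude that $\tilde g=\tilde v^{-2}|dx|^2$ satisfies $\lambda(A_{\tilde g})\in\Gamma'$ in $B_4\setminus\Lambda$. In particular $\tilde u=\tilde v^{-\frac{n-2}2}$ is superharmonic in $B_4$.

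\medskip\noindent\emph{Step 2. Estimates for $\Phi$.}
Define $\Phi$ by (\ref{Phi}) for the metric $\tilde g$ on $B_3\setminus\Lambda$. We consider points $b=(\xi,y)$ with $|\xi|,y\le r_1$, where $r_1$ is small. Constants may now depend on $g$.

Comparing $u$ with a Green's function at a fixed point of $\Omega$ gives $\inf_{B_y(\xi)}u\le Cy^{2-n}$. So $\sup_{B_y(\xi)}\tilde v\ge y^{2-2\eta}/C$. Since $\tilde v$ is bounded, we get
\begin{equation}\label{bds}
C^{-1}y^{1-2\eta}\le\Phi(b)\le Cy^{-1}.
\end{equation}
On $\partial B_3$ we have $\tilde v/V_b\le Cy$. Hence, if $r_1$ is small, the supremum defining $\Phi(b)$ is attained at a point $x\in B_3\setminus\Lambda$. At this point
$$
\Big(\frac y{y+|x-\xi|}\Big)^{n-2}\inf_{B_y(\xi)}\tilde u\le C\tilde u(x)\le C\Big(\frac y{\Phi(b)(y+|x-\xi|)^2}\Big)^{\frac{n-2}2},
$$
where the first inequality holds because $\tilde u$ is superharmonic. Thus $\inf_{B_y(\xi)}\tilde u\le C(y\Phi(b))^{-\frac{n-2}2}$. Apply the weak Harnack inequality with the exponent $\frac2{(n-2)(1-\eta)}<\frac n{n-2}$. For any fixed $C_1$, and $r_1$ small, we obtain
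\begin{equation}\label{wh}
y^{-n}\int_{B_{C_1y}(\xi)}\frac{dx}v\le C\,(y\Phi(b))^{-\frac1{1-\eta}}.
\end{equation}

Let $U$ and $N$ be given by Lemma \ref{N} for $\Lambda\cap B_{r_1}$. We have the following comparison principle:
\begin{equation}\label{cp}
\parbox{0.82\textwidth}{if $\Xi>0$ is $C^2$ near $b\in N$ and $\tau^q(\nabla^2\Xi)<qc\,\Xi$ at $b$, then $\Phi/\Xi$ does not have a local maximum on $N$ at $b$.}
\end{equation}
Otherwise let $m=\Phi(b)/\Xi(b)$, and let $\varphi$ be given by Lemma \ref{key}. Then $\varphi-m\Xi$ has a local maximum on $N$ at $b$. But at $b$,
$$
\tau_q(\nabla^2\varphi-m\nabla^2\Xi)\ge qc\,\Phi-m\,\tau^q(\nabla^2\Xi)>0,
$$
which contradicts Lemma \ref{N}(b).

Fix an ideal point $\xi_*\in U$ of $N$, and $r>0$ with $B_{2r}(\xi_*)\subset U$. Let $N_*=\{b\in N:\ |b-(\xi_*,0)|<r\}$.

\medskip\noindent\emph{Step 3. Completeness implies that $\Phi$ is bounded on $N_*$.}
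For $b\in N$, the function $\Xi=(\cosh d(\cdot,b))^{c/2}$ satisfies $\nabla^2\Xi\le\frac c2\Xi I$. By (\ref{cp}), the maximum of $\Phi/\Xi$ over $N\cap\{d(\cdot,b)\le T\}$ is attained at distance $T$ from $b$. So there is $b'\in N$ with $d(b,b')=T$ and $\Phi(b')\ge2\Phi(b)$.

Suppose that $\Phi(b_0)$ is very large for some $b_0\in N_*$. By iteration we find $b_j=(\xi_j,y_j)\in N$ with
$$
d(b_j,b_{j+1})=T,\qquad \Phi(b_j)\ge2^j\Phi(b_0).
$$
By (\ref{bds}),
$$
y_0e^{-Tj}\le y_j\le C2^{-j}/\Phi(b_0),\qquad |\xi_{j+1}-\xi_j|\le Cy_j .
$$
Hence $\xi_j$ converges to an ideal point $\xi_\infty$ of $N$ with $|\xi_\infty-\xi_0|\le C/\Phi(b_0)<r$. Then $\xi_\infty\in U$, and so $\xi_\infty\in\Lambda$.

Choose points $x_j\in B_{y_j}(\xi_j)$ independently and uniformly at random. Each point $(1-t)x_j+tx_{j+1}$, $0\le t\le 1$, has a probability density which is at most $Cy_j^{-n}$ and is supported in $B_{C_1y_j}(\xi_j)$. Here $C_1$ depends only on $T$. By (\ref{wh}), the expected value of $\int ds/v$ over the segment $[x_j,x_{j+1}]$ is at most
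$$
Cy_j\,(y_j\Phi(b_j))^{-\frac1{1-\eta}}\le Cy_j^{-2\eta}\Phi(b_j)^{-1}\le Cy_0^{-2\eta}e^{2\eta Tj}2^{-j}.
$$
By (\ref{eta}) these numbers have a finite sum. So there is a polygonal path which starts in $\Omega$, converges to $\xi_\infty\in\Lambda$, and satisfies $\int ds/v<\infty$. Stop it when it first reaches $\Lambda$. We obtain a divergent path in $\Omega$ of finite $g$-length, which is impossible. Hence $\Phi\le C_2$ on $N_*$ for some $C_2$.

\medskip\noindent\emph{Step 4. A bounded $\Phi$ decays too fast.}
Let $\rho$ be the hyperbolic distance to the hemisphere $\{|b-(\xi_*,0)|=r\}$. The Hessian of $e^{-\rho}$ has the eigenvalue $e^{-\rho}$ once and the eigenvalue $-e^{-\rho}\tanh\rho$ with multiplicity $n$. Since $q\ge2$, there is $\rho_0$ such that
$$
\tau^q(\nabla^2e^{-\rho})\le(1-\tanh\rho)e^{-\rho}<qc\,e^{-\rho}\qquad\mbox{for }\rho\ge\rho_0 .
$$
Also $\nabla^2y^{-c/2}\le\frac c2y^{-c/2}I$. So (\ref{cp}) applies to $\Xi=e^{-\rho}+\delta y^{-c/2}$, for any $\delta>0$, on $N_*\cap\{\rho>\rho_0\}$. By Step 3, $\Phi/\Xi\to0$ on $N_*$ as $y\to0$. Therefore the supremum of $\Phi/\Xi$ over $N_*\cap\{\rho\ge\rho_0\}$ is attained where $\rho=\rho_0$, and it is at most $C_2e^{\rho_0}$. Sending $\delta$ to $0$ gives
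$$
\Phi\le Ce^{-\rho}\le Cy\qquad\mbox{on }N\mbox{ near }(\xi_*,0).
$$
Since $\xi_*$ is an ideal point of $N$, this contradicts the lower bound in (\ref{bds}).
\eop

\pf{Proof of Corollary \ref{c1}}
By (B), the universal cover of $M$ is conformal to a simply connected domain $\Omega=\Sn\setminus\Lambda$. Theorem \ref{t1} gives $\dim\Lambda\le P$. If $\Lambda$ is empty the claim is clear. Otherwise Alexander duality gives $H_i(\Omega)\cong\check H^{n-1-i}(\Lambda)=0$ for $i\le n-P-2$, and the Hurewicz theorem completes the proof.
\eop

\section{Proof of Theorem \ref{t2}}

\begin{lem}\label{neck}
Let $g$ be a smooth metric on $M$ with $\lambda(A_g)\in\Gamma$. Let $\Sigma$ be a closed smooth submanifold of dimension $p\le P$, let $U$ be an open neighborhood of $\Sigma$, and let $L>0$. Then there is a smooth conformal metric $\tilde g\ge g$ on $M$ such that $\lambda(A_{\tilde g})\in\Gamma$, $\tilde g=g$ outside $U$, and ${\rm dist}_{\tilde g}(M\setminus U,\Sigma)\ge L$.
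\end{lem}

\pf{Proof}
Let $r={\rm dist}_g(\cdot,\Sigma)$ and $t=-\log r$. A dot denotes $\frac d{dt}$. We take $\tilde g=e^{-2\psi}g$ with
$$
\psi=-\int_{t_0}^t\theta\,dt',
$$
where $t_0$ is large and $\theta(t)\in[0,1)$ is smooth and compactly supported in $[t_0,\infty)$.

Use an orthonormal frame consisting of $\nabla r$, then $p$ vectors parallel to $\Sigma$, and then $n-p-1$ further vectors. In this frame $\nabla^2r=r^{-1}{\rm diag}(0,0,\dots,0,1,\dots,1)+O(1)$, with $p+1$ zeros. Let $a=\frac12(E_1+E_{p+1})$. Then $a\in\Gamma$, because $E_1\in\Gamma$ and $E_{p+1}\in\overline\Gamma$. Identifying vectors with diagonal matrices, we compute
\begin{equation}\label{An}
A_{\tilde g}=A_g+\frac1{r^2}\Big(\theta(1-\theta)\,a+\frac{\theta^2}2E_{p+1}-\dot\theta\,dr\otimes dr+O(r\theta)\Big).
\end{equation}
Fix $\delta\in(0,1)$ with $a-2\delta(1,\dots,1)\in\Gamma$. There is a constant $C$ such that the term in parentheses has eigenvalues in $\overline\Gamma$ wherever
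\begin{equation}\label{ode}
\dot\theta\le\delta\theta(1-\theta)\qquad\mbox{and}\qquad Cr\le\delta(1-\theta).
\end{equation}
At such points $\lambda(A_{\tilde g})\in\Gamma$.

Let $\theta_0$ solve $\dot\theta_0=\delta\theta_0(1-\theta_0)$ with $\theta_0(t_0+1)>0$ very small. On $[t_0,t_0+1]$ let $\theta$ be $\theta_0$ times a cutoff function which rises from $0$ to $1$. If $\theta_0(t_0+1)$ is small enough, the second term of (\ref{An}) is so small on this interval that $\lambda(A_{\tilde g})\in\Gamma$. On $[t_0+1,t_1]$ let $\theta=\theta_0$. After $t_1$ let $\theta$ be $\theta_0$ times a cutoff function which decreases from $1$ to $0$.

For $t\ge t_0+1$ the first inequality in (\ref{ode}) holds. So does the second when $t_0$ is large, since $1-\theta\ge\frac12e^{-\delta(t-t_0-1)}$ and $\delta<1$. The function $\psi$ is constant near $\Sigma$, so $\tilde g$ is smooth.

Finally, $\int_{t_0}^\infty(1-\theta_0)\,dt<\infty$. Hence $re^{-\psi}\ge c_0$ on $[t_0,t_1]$, with $c_0>0$ independent of $t_1$. Every path from $M\setminus U$ to $\Sigma$ has length at least $\int e^{-\psi}dr\ge c_0(t_1-t_0)$. It remains to take $t_1$ large.
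\eop

\pf{Proof of Theorem \ref{t2}}
We work with maps from $X$ into a fixed coordinate ball of $M$. Call a continuous map a $\frac1j$-map if all its fibers have diameter less than $\frac1j$. These maps form an open set in the uniform topology. Since $2P+1\le n$, the $\frac1j$-maps whose image lies in a finite polyhedron of dimension at most $P$ are dense; see \cite[Chapter V]{HW}.

We construct maps $\iota_j$, numbers $\epsilon_j$ and smooth conformal metrics $g_j$ on $M$ by induction. Start with a constant map $\iota_0$, a small $\epsilon_0>0$, and $g_0$. Choose a $\frac1j$-map $\iota_j$ within $\frac12\epsilon_{j-1}$ of $\iota_{j-1}$, with image in a polyhedron of dimension at most $P$. Let $U_j$ be the $\frac1j$-neighborhood of $\iota_j(X)$.

Any small simplex lies in a flat face of a small smoothly embedded sphere of the same dimension. So $\iota_j(X)$ is covered by finitely many closed submanifolds of dimension at most $P$ contained in $U_j$. They may intersect. Apply Lemma \ref{neck} to them one after another. Since the metric increases at each step, we obtain $g_j\ge g_{j-1}$ with
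$$
\lambda(A_{g_j})\in\Gamma,\qquad g_j=g_{j-1}\ \mbox{ outside }U_j,\qquad
{\rm dist}_{g_j}(M\setminus U_j,\iota_j(X))\ge j+1 .
$$
Choose $\epsilon_j\le\min\{\frac12\epsilon_{j-1},\frac1j\}$ so small that every map $\iota$ within $\epsilon_j$ of $\iota_j$ is a $\frac1j$-map and satisfies ${\rm dist}_{g_j}(M\setminus U_j,\iota(X))\ge j$.

The maps $\iota_j$ converge to a map $\iota$ which is within $\epsilon_j$ of $\iota_j$ for every $j$. So $\iota$ is an embedding. Let $\Lambda=\iota(X)$. Its complement is connected, because $\dim\Lambda\le n-2$. The set $U_j$ lies in the $\frac2j$-neighborhood of $\Lambda$. Hence the sequence $g_j$ is eventually constant on each compact subset of $M\setminus\Lambda$. Its limit $g$ is smooth there and has $\lambda(A_g)\in\Gamma$. Since $g\ge g_j$, any path from a fixed point of $M\setminus\Lambda$ to $\Lambda$ has $g$-length at least $j$ for all large $j$. Therefore $g$ is complete.

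For the last assertion of the theorem, use the same argument with $\iota_j$ equal to the inclusion of $\Lambda$ for all $j$. A small piece of a submanifold again lies in a small embedded sphere of the same dimension.
\eop

\section{Proof of Theorem \ref{t3} and Corollary \ref{c2}}

\pf{Proof of Theorem \ref{t3}}
By (B), $M=\Omega/G$, where $\Omega\subset\Sn$ is a domain and $G\cong\pi_1(M)$ is a discrete group of M\"obius transformations. By Selberg's lemma we may pass to a finite cover and assume that $G$ is torsion free and preserves orientation. Then $Y=\Hy/G$ is an oriented aspherical manifold. Lift $g$ to $\Omega$, and let $K\subset\Omega$ be a compact set with $GK=\Omega$.

Define $\Phi$ by (\ref{Phi}) with $O=\Omega$. It is invariant under $G$. By (A), the supremum is always attained. The inequality $s_i\le1$ of Lemma \ref{key} gives
$$
\Phi^2\ge\frac2n\min_M\sigma_1(\lambda(A_g))=:t_0^2>0 .
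$$

\medskip\noindent\emph{Step 1. The level sets of $\Phi$.}
Let $x\in\Omega$ and $t>0$. There is exactly one point $\beta(x,t)\in\Hy$ such that $g_{\beta(x,t)}$ agrees with $t^2g$ to first order at $x$. The map $\beta$ is smooth and equivariant. If $\Phi(b)=t$ and the supremum is attained at $x$, then $b=\beta(x,t)$. Hence
$$
\{\Phi\le T\}\subset G\,\beta(K\times[t_0,T]),
$$
and $\Phi$ is a proper function on $Y$.

For $x\in K$, take stereographic coordinates $z$ centered at $x$ and write $g=v^{-2}|dz|^2$. Then
$$
tV_{\beta(x,t)}(z)=v(0)+\nabla v(0)\cdot z+\frac{t^2+|\nabla v(0)|^2}{4v(0)}|z|^2 .
$$
On the other hand $v(z)\le v(0)+\nabla v(0)\cdot z+C|z|^2$ on $\Omega$, uniformly in $x\in K$. So there is $T$ with the following property: for $t\ge T$ and $b=\beta(x,t)$, we have $\Phi(b)=t$, and $x$ is the only maximum point and is nondegenerate. By equivariance this holds for all $x\in\Omega$. By the implicit function theorem, $\beta$ induces a diffeomorphism of $M\times[T,\infty)$ onto $\{\Phi\ge T\}\subset Y$, and $\Phi\circ\beta=t$. In particular $\Phi$ is smooth and has no critical points in $\{\Phi>T\}$. By Lemma \ref{key}(i), $\tau_q(\nabla^2\Phi)>0$ there.

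\medskip\noindent\emph{Step 2. Smoothing.}
Let $b\in Y$ with $\Phi(b)\le T+1$. The function $\varphi$ of Lemma \ref{key} is smooth, because $g$ is smooth. Subtract from it a small multiple of $d(\cdot,b)^2$ and add a still smaller positive constant. We obtain a smooth function $\psi_b$ on a small closed ball $B_b\subset\{\Phi<T+2\}$ such that
$$
\tau_q(\nabla^2\psi_b)>0,\qquad \psi_b(b)>\Phi(b),\qquad \psi_b<\Phi\ \mbox{ on }\partial B_b .
$$
Finitely many of the open sets $\{\psi_b>\Phi\}$ cover $\{\Phi\le T+1\}$. Consider the corresponding functions $\psi_b$, together with the restriction of $\Phi$ to $\{\Phi>T\}$. Near the boundary of its domain, each of these functions is strictly smaller than another one. Hence a regularized maximum of those which are defined at a given point is a smooth function $\Psi$ on $Y$. It satisfies $\tau_q(\nabla^2\Psi)>0$, and it equals $\Phi$ outside a compact set. After a small compactly supported perturbation, $\Psi$ is a Morse function. Its critical points have index at most $q-1$.

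\medskip\noindent\emph{Step 3. Conclusion.}
For large $T'$, the compact manifold $W=\{\Psi\le T'\}$ is a deformation retract of $Y$, and its boundary is diffeomorphic to $M$. It is built from handles of index at most $q-1$. So $G$ has cohomological dimension at most $q-1$. Dually, $W$ is obtained from a collar of $\partial W$ by attaching handles of index at least $n+2-q$. Hence $\pi_i(M)\cong\pi_i(W)=0$ for $2\le i\le n-q$.
\eop

\pf{Proof of Corollary \ref{c2}}
Summing $(-1)^{|I\cap J|}$ over all $I,J\subset\{1,\dots,n\}$ with $|I|=2$ and $|J|=j$, in two different orders, gives
$$
\binom n2\sigma_j(E_2)=\binom nj\sigma_2(E_j)=\binom nj\frac{(n-2j)^2-n}2 .
$$
If $\frac{n-\sqrt n}2\le k<\frac n2$, then $\sigma_k(E_2)\le0$, and so $E_2\notin\Gamma_k$. Apply Theorem \ref{t3} with $q=2$. The manifold $W$ in its proof is connected and oriented, and it has only handles of index $0$ and $1$. Its boundary is therefore $\Sn$ or a connected sum of copies of $\mathbb S^1\times\mathbb S^{n-1}$.
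\eop

\section{Proof of Theorem \ref{t4}}

\pf{Proof of Theorem \ref{t4}}
Choose $0<\nu<\mu-1$ with $\frac{n\nu}{2(\nu+2)}>d$. For small $\rho>0$ put
$$
\epsilon=\rho^{1+2/\nu}.
$$
Choose points $p_1,\dots,p_N\in\Sn$, with $N\ge c\rho^{-n}$ and mutual distances at least $10\rho$. Let $r_i$ be the radial variable of the stereographic coordinates centered at $p_i$. We change the round metric in each of the disjoint balls $\{r_i<\rho\}$.

Consider a radial metric $v(r)^{-2}|dx|^2$ with $\theta=rv'/v\in(0,2)$. Put $h=\frac12\theta(2-\theta)$ and $z=\theta/(2-\theta)$. Its Schouten tensor has the eigenvalues
$$
\frac{v^2}{r^2}\,(r\theta'-h,h,\dots,h)=\frac{v^2h}{r^2}\Big(\frac{d\log z}{d\log r}-1,\,1,\dots,1\Big).
$$
They lie in $\Gamma$ if and only if
\begin{equation}\label{slope}
\frac{d\log z}{d\log r}>1-\mu .
\end{equation}
The round metric corresponds to $z=r^2$, and a cylinder to $z=1$. In the plane of $(\log r,\log z)$, the segment from $(\log2\epsilon,0)$ to $(\log\rho,2\log\rho)$ has a slope which tends to $-\nu>1-\mu$ as $\rho\to0$. So for small $\rho$ there is a smooth positive function $z(r)$ satisfying (\ref{slope}), with $z=r^2$ for $r\ge\rho$ and $z=1$ for $r\le2\epsilon$. It determines $v$, if we require $v=\frac12(1+r^2)$ for $r\ge\rho$.

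We have obtained a conformal metric on $D=\Sn\setminus\bigcup_i\{r_i<\epsilon\}$ with $\lambda(A_g)\in\Gamma$, which is a cylinder near each boundary sphere. It extends smoothly to the double $M$ of $D$. Let $R_i$ be the inversion in the sphere $\{r_i=\epsilon\}$. Let $G$ be the Schottky group of words of even length in $R_1,\dots,R_N$, and let $\Lambda$ be its limit set. Then $M$ is conformal to $(\Sn\setminus\Lambda)/G$. By (C), $M$ carries a conformal metric solving (\ref{eq}). Its lift to $\Sn\setminus\Lambda$ is complete.

It remains to estimate $\dim_H\Lambda$. The points of $\Lambda$ correspond to the sequences $(i_1,i_2,\dots)$ with $i_m\ne i_{m+1}$, through the nested balls $R_{i_1}\cdots R_{i_m}\{r_{i_{m+1}}\le\epsilon\}$. The derivative of $R_i$ with respect to the round metric has norm
$$
\frac{\epsilon^2(1+r_i^2)}{r_i^2+\epsilon^4}\ge\epsilon^2 .
$$
So $R_i$ multiplies all spherical distances by at least $\epsilon^2$. Hence two points of $\Lambda$ whose sequences differ in one of the first $m+1$ places are at distance at least $\rho\,\epsilon^{2m}$.

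Give equal mass to all admissible initial words of each length. This defines a probability measure on $\Lambda$. A set of diameter less than $\rho\,\epsilon^{2m}$ has measure at most $(N-1)^{-m}$. By the mass distribution principle,
$$
\dim_H\Lambda\ge\frac{\log(N-1)}{2\log(1/\epsilon)}\ge\frac{n}{2(1+2/\nu)}-o(1)=\frac{n\nu}{2(\nu+2)}-o(1)
$$
as $\rho\to0$. The right side exceeds $d$ when $\rho$ is small.
\eop

\begin{thebibliography}{99}
\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem{CHY} S.Y.A. Chang, F. Hang and P. Yang, On a class of locally conformally flat manifolds, Int. Math. Res. Not. 2004, no. 4, 185--209.
\bibitem{CL} O. Chodosh and C. Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, Ann. of Math. 199 (2024), 707--740.
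\bibitem{ES} A. Einstein and E.G. Straus, The influence of the expansion of space on the gravitation fields surrounding the individual stars, Rev. Modern Phys. 17 (1945), 120--124.
\bibitem{E} C.L. Epstein, The hyperbolic Gauss map and quasiconformal reflections, J. Reine Angew. Math. 372 (1986), 96--135.
\bibitem{EGM} J.M. Espinar, J.A. G\'alvez and P. Mira, Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, J. Eur. Math. Soc. 11 (2009), 903--939.
\bibitem{G} M.d.M. Gonz\'alez, Singular sets of a class of locally conformally flat manifolds, Duke Math. J. 129 (2005), 551--572.
\bibitem{GL} M. Gromov and H.B. Lawson, The classification of simply connected manifolds of positive scalar curvature, Ann. of Math. 111 (1980), 423--434.
\bibitem{GLW} P. Guan, C.S. Lin and G. Wang, Schouten tensor and some topological properties, Comm. Anal. Geom. 13 (2005), 887--902.
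\bibitem{GW} P. Guan and G. Wang, A fully nonlinear conformal flow on locally conformally flat manifolds, J. Reine Angew. Math. 557 (2003), 219--238.
\bibitem{HLT} Z.C. Han, Y.Y. Li and E.V. Teixeira, Asymptotic behavior of solutions to the $\sigma_k$-Yamabe equation near isolated singularities, Invent. Math. 182 (2010), 635--684.
\bibitem{HL} F.R. Harvey and H.B. Lawson, $p$-convexity, $p$-plurisubharmonicity and the Levi problem, Indiana Univ. Math. J. 62 (2013), 149--169.
\bibitem{HW} W. Hurewicz and H. Wallman, Dimension Theory, Princeton University Press, 1941.
\bibitem{I} H. Izeki, Limit sets of Kleinian groups and conformally flat Riemannian manifolds, Invent. Math. 122 (1995), 603--625.
\bibitem{LUY} M. Lesourd, R. Unger and S.T. Yau, Positive scalar curvature on noncompact manifolds and the Liouville theorem, arXiv:2009.12618.
\bibitem{LL} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe, Acta Math. 195 (2005), 117--154.
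\bibitem{LLM} J. Li, Y. Liu and X.N. Ma, A model-threshold dimension bound and sharp critical ends for smooth singular sets of constant positive $\sigma_k$-curvature metrics, arXiv:2608.16571.
\bibitem{Li} Y.Y. Li, Conformally invariant fully nonlinear elliptic equations and isolated singularities, J. Funct. Anal. 233 (2006), 380--425.
\bibitem{LN} Y.Y. Li and L. Nguyen, A compactness theorem for a fully nonlinear Yamabe problem under a lower Ricci curvature bound, J. Funct. Anal. 266 (2014), 3741--3771.
\bibitem{MQ} S. Ma and J. Qing, Linear potentials and applications in conformal geometry, Anal. PDE 18 (2025).
\bibitem{SY} R. Schoen and S.T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, Invent. Math. 92 (1988), 47--71.
\bibitem{S} J.P. Sha, $p$-convex Riemannian manifolds, Invent. Math. 83 (1986), 437--447.
\bibitem{W} H. Wu, Manifolds of partially positive curvature, Indiana Univ. Math. J. 36 (1987), 525--548.
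\end{thebibliography}
\end{document}
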